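\documentclass[twocolumn,secnumarabic,amssymb,amsmath,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} {\itshape #2}\par\medskip}

\begin{document}
\title{A model with linear interaction of dark components and arbitrary equation of state:
exact solutions and sharp constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dark matter and dark energy exchanging energy at the rate
$Q=3H(\lambda_m\rho_{dm}+\lambda_d\rho_d)$, with two independent couplings and a variable
equation of state $w_d$. The five dynamical variants which Pan and Sharov integrated
numerically are solved in terms of Kummer and Gauss functions. For every continuous
$w_d(a)$ we give a necessary and sufficient condition for both densities to stay
positive, and we evaluate it for these variants. For every negative $w_d(a)$ the energy
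flow reverses at most once, and any epoch with $Q<0$ forces one density through zero.
Finally, we derive sharp bounds on the apparent phantom behaviour which the model can
produce when $w_d\ge-1$ is negative and bounded away from zero. They give an elementary
criterion for reproducing a non-interacting CPL expansion history, and the central DESI
DR2 histories violate it.
\end{abstract}

\maketitle

Supernovae, baryon acoustic oscillations (BAO) and the cosmic microwave background (CMB)
agree that the expansion of the universe accelerates, but they leave the nature of dark
energy (DE) open. The DESI DR2 measurements prefer a DE whose equation of state (EoS)
evolves and was below $-1$ in the past \cite{DESI}. An exchange of energy between DE and
cold dark matter (CDM) can imitate such behaviour \cite{DCK}, so models combining an
interaction with a dynamical EoS are now often compared with the data.

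A standard phenomenological choice is an interaction linear in the two dark densities.
For a constant EoS $w_d$ its background is well understood. The solutions are elementary
\cite{Quartin,CMU,Chimento}, and the conditions for positive densities are known
\cite{CMU,PHYA,WAD}. In particular, transfer from CDM to DE then leads to a negative
density \cite{WAD}. Much less is known for variable $w_d$. Pan and Sharov \cite{PS} fitted
five dynamical variants of the model. Apart from a special case with one coupling
\cite{PBC}, they integrated the equations numerically, and had to avoid singular domains
in which a density changes sign. Closed forms have since been obtained for the
Chevallier-Polarski-Linder (CPL) EoS \cite{CP,Linder} when the interaction is proportional
to only one density \cite{NAV,ALS}, and for a different dynamical DE with equal couplings
\cite{NNS}. We know of no solution of the five variants with two independent couplings,
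and of no positivity criterion for a general $w_d(a)$. For another class of models,
coupled scalar fields, Sapone and Arratia \cite{SA} recently found a minimum coupling
valid for every potential.

In the present work we solve all the variants of Ref.~\cite{PS} with both couplings, and
then remove the need to choose a variant at all. For an arbitrary function $w_d(a)$ we
determine the domain of positive densities, the possible changes in the direction of
energy flow, and how far the model can imitate phantom DE. All results are analytic and
concern the background. We make no new fit to the data, and the few numbers quoted follow
by substituting published values into our formulas.

The basic equations are collected in Sect.~\ref{dynamics}, and Sect.~\ref{variants}
contains the exact solutions. In Sect.~\ref{analysis} we derive the positivity criterion
and apply it to the variants. In Sect.~\ref{comparison} we compare the model with
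non-interacting ones, and Sect.~\ref{summary} gives a summary. Densities with the
subscript $0$ are taken today, at $a=1$.

\section{Interacting dark sector in the FLRW background}
\label{dynamics}

In a Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universe with baryons, CDM and DE,
\begin{equation}
H^2+\frac{k}{a^2}=\frac{8\pi G}{3}\left(\rho_{b0}a^{-3}+\rho_T\right),
\label{friedmann}
\end{equation}
where $\rho_T=\rho_{dm}+\rho_d$. Radiation may be added without affecting what follows.
The dark components obey
\begin{align}
\dot\rho_{dm}+3H\rho_{dm}&=Q,\label{cons1}\\
\dot\rho_d+3H(1+w_d)\rho_d&=-Q,\label{cons2}
\end{align}
with constant couplings in
\begin{equation}
Q=3H(\lambda_m\rho_{dm}+\lambda_d\rho_d).\label{Q}
\end{equation}
Let a prime denote $d/dx$, where $x=3\ln a$, and put
\begin{gather*}
\psi=a^{3(1-\lambda_m)}\rho_{dm},\qquad \varphi=a^{3(1-\lambda_m)}\rho_d,\\
\sigma=\lambda_m+\lambda_d,\quad \epsilon=\lambda_m\lambda_d,\quad W=-w_d-\sigma .
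\end{gather*}
Equations (\ref{cons1})--(\ref{Q}) become
\begin{equation}
\psi'=\lambda_d\varphi,\qquad \varphi'=-\lambda_m\psi+W\varphi,\label{system}
\end{equation}
and therefore
\begin{equation}
\psi''-W\psi'+\epsilon\psi=0.\label{master}
\end{equation}
Unlike the equation for $\rho_T$ used in Refs.~\cite{PBC,PS}, this one contains no term
$w_d'/w_d$. We shall also use the ratios $u=\rho_d/\rho_{dm}$ and $f=\rho_d/\rho_T$,
which satisfy
\begin{gather}
u'=-\lambda_m+Wu-\lambda_du^2,\label{ueq}\\
f'=-w_df(1-f)-g,\label{feq}\\
g=\frac{Q}{3H\rho_T}=\lambda_m(1-f)+\lambda_df.\nonumber
\end{gather}

Let $\mathcal E(x)=\exp\int_0^xW\,dy$. The system (\ref{system}) keeps its form under the
exchange $(\psi,\varphi)\to(\varphi,\psi)/\mathcal E$ and under the reflection $x\to-x$,
if the parameters are changed respectively by
\begin{align}
(\lambda_m,\lambda_d,W,u)&\to(-\lambda_d,-\lambda_m,-W,1/u),\label{S1}\\
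(\lambda_m,\lambda_d,W(x))&\to(-\lambda_m,-\lambda_d,-W(-x)).\label{S2}
\end{align}
Both maps preserve $\epsilon$ and reverse the sign of $w_d$.

We always take $\rho_{dm0},\rho_{d0}>0$ and assume that $w_d$ is continuous on the range
under discussion. Since (\ref{system}) is linear, the densities are then finite, but
they may change sign. We call a solution \emph{past-regular} if both are positive for
$0<a\le1$, \emph{future-regular} if both are positive for $a\ge1$, and \emph{regular} if
it is both. For $k\le0$ positivity guarantees that the expansion does not stop. For $k>0$
the solution describes the universe up to a possible turnaround.

\section{Exact solutions for the variants of the model}
\label{variants}

If $\lambda_d=0$, then $\psi=\rho_{dm0}$ and
$\varphi=\mathcal E\,(\rho_{d0}-\lambda_m\rho_{dm0}\int_0^x\mathcal E^{-1}dy)$. If
$\lambda_d\ne0$, it suffices to solve Eq.~(\ref{master}) with $\psi(0)=\rho_{dm0}$ and
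$\psi'(0)=\lambda_d\rho_{d0}$. Then
\begin{equation}
\rho_{dm}=a^{3(\lambda_m-1)}\psi,\qquad \rho_d=a^{3(\lambda_m-1)}\psi'/\lambda_d,
\label{dens}
\end{equation}
and $H(a)$ follows from Eq.~(\ref{friedmann}).

\subsection{Constant EoS}

For a constant $W=\bar W$ the exponents of Eq.~(\ref{master}) are
\begin{equation}
\nu_\pm=\tfrac12(\bar W\pm\Delta),\qquad \Delta=\sqrt{\bar W^2-4\epsilon}.\label{nu}
\end{equation}
The solutions $e^{\nu_\pm x}$ give the known power laws \cite{Chimento,PS}. We keep the
notation (\ref{nu}) below, where $\bar W$ is a limiting value of $W$.

\subsection{Variable EoS}

The variants of Ref.~\cite{PS} are listed in Table~\ref{Tvar}. The first three are special
cases of $w_d'/w_d=\alpha w_d+\beta$, which we solve for all $\alpha$ and $\beta$. Each
variant belongs to one of three families of functions $W$. In each family we substitute
\begin{equation}
\psi=e^{\nu_+x}F(\zeta)\label{subst}
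\end{equation}
with a suitable variable $\zeta(x)$, and write $\theta=\zeta\,d/d\zeta$.

\begin{table*}
\begin{tabular}{|l|l|l|l|l|}\hline
Variant & $w_d$ & Family & $\bar W$ & Other parameters\\ \hline
Ansatz I ($\alpha=0$) & $w_{d0}a^{3\beta}$ & exponential & $-\sigma$ &
 $s=\beta$, \ $\zeta_0=-w_{d0}/\beta$\\ \hline
Ansatz II ($\beta=0$) & $w_{d0}/(1-\alpha w_{d0}x)$ & pole & $-\sigma$ &
 $c=1/\alpha$, \ $x_p=1/(\alpha w_{d0})$\\ \hline
$\alpha\beta\ne0$ (Ansatz III: $\alpha=1$) & $(\beta/\alpha)\,\zeta/(1-\zeta)$ & step &
 $-\sigma$ & $s=\beta$, \ $\hat W=\beta/\alpha-\sigma$, \
 $\zeta_0=\alpha w_{d0}/(\beta+\alpha w_{d0})$\\ \hline
Ansatz IV (CPL) & $w_{d0}+w_1(1-a)$ & exponential & $-\sigma-w_{d0}-w_1$ &
 $s=1/3$, \ $\zeta_0=3w_1$\\ \hline
Ansatz V (linear) & $w_{d0}+w_1z$ & exponential & $-\sigma-w_{d0}+w_1$ &
 $s=-1/3$, \ $\zeta_0=3w_1$\\ \hline
\end{tabular}
\caption{The variants of Ref.~\cite{PS} and the parameters of their exact solutions.
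Parameter values for which $w_d$ is constant are excluded.}
\label{Tvar}
\end{table*}

\emph{Exponential family.} Let $W=\bar W+s\zeta$ with $\zeta=\zeta_0e^{sx}$. On functions
(\ref{subst}) the derivative $d/dx$ acts as $\nu_++s\theta$, so Eq.~(\ref{master}) reads
$s\theta(s\theta+\Delta)F=s\zeta(s\theta+\nu_+)F$. This is Kummer's equation
\begin{equation}
\zeta F_{\zeta\zeta}+(C-\zeta)F_\zeta-AF=0\label{kummer}
\end{equation}
with
\begin{equation}
A=\nu_+/s,\qquad C=1+\Delta/s.\label{ACexp}
\end{equation}

\emph{Step family.} Let $W=(\bar W-\hat W\zeta)/(1-\zeta)$ with $\zeta=\zeta_0e^{sx}$. For
$\zeta_0<0$ this is a four-parameter transition between two arbitrary values of $w_d$.
Let $\hat\nu_\pm$ be the roots of $\nu^2-\hat W\nu+\epsilon$. Multiplying
Eq.~(\ref{master}) by $1-\zeta$ gives
$$(\partial_x-\nu_+)(\partial_x-\nu_-)\psi
=\zeta(\partial_x-\hat\nu_+)(\partial_x-\hat\nu_-)\psi .$$
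After the substitution (\ref{subst}) this is the Gauss equation
\begin{gather}
\theta(\theta+C-1)F=\zeta(\theta+A)(\theta+B)F,\label{gauss}\\
A=\frac{\nu_+-\hat\nu_+}{s},\quad B=\frac{\nu_+-\hat\nu_-}{s},\quad C=1+\frac{\Delta}{s}.
\nonumber
\end{gather}
The replacement $\zeta\to1/\zeta$, $s\to-s$, $\bar W\leftrightarrow\hat W$ leaves $W$
unchanged. We may therefore take $\zeta_0<1$, and also $s>0$ if $W$ has no pole in the
past.

\emph{Pole family.} Let $W=\bar W+c/y$ with $y=x-x_p$. Now Eq.~(\ref{master}) reads
$yF''+(\Delta y-c)F'-c\nu_+F=0$. For $\Delta\ne0$ this is again Eq.~(\ref{kummer}), with
\begin{equation}
\zeta=\Delta\,(x_p-x),\qquad A=-c\nu_+/\Delta,\qquad C=-c.\label{ACpole}
\end{equation}
In Ansatz II we have $\Delta=|\lambda_m-\lambda_d|$. For equal nonzero couplings the
variable $\zeta=c\nu_+y$ gives $\zeta F_{\zeta\zeta}-cF_\zeta-F=0$, solved by
$\zeta^{(1+c)/2}$ times a modified Bessel function of order $1+c$ and argument
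$2\sqrt\zeta$. We have thus obtained the following.

\result{1}{For every variant of Table~\ref{Tvar} and any couplings with $\lambda_d\ne0$,
the densities are given by Eqs.~(\ref{dens}) and (\ref{subst}). Apart from the Bessel case
above, $F$ is a linear combination of
$${}_1F_1(A;C;\zeta),\quad |\zeta|^{1-C}{}_1F_1(A-C+1;2-C;\zeta)$$
in the exponential and pole families, and of
\begin{gather*}
{}_2F_1(A,B;C;\zeta),\\
|\zeta|^{1-C}{}_2F_1(A-C+1,B-C+1;2-C;\zeta)
\end{gather*}
in the step family.}

For integer $C$ one member of each pair is replaced by the standard limiting solution
\cite{DLMF}. With a single coupling, $\epsilon=0$, the CPL solution reduces to incomplete
gamma functions, as found in Ref.~\cite{NAV}.

\section{Analysis of the regular domain}
\label{analysis}

We now let $w_d$ be an arbitrary continuous function and ask which values of
$u_0=\Omega_{d0}/\Omega_{dm0}$ keep both densities positive.

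\subsection{The principal solution}

We use the classical notion of a principal solution \cite{Hartman}, and include the short
arguments that we need. The Wronskian of Eq.~(\ref{master}) is proportional to
$\mathcal E$. Hence, wherever a solution $\psi$ has no zeros,
$\psi\int\mathcal E\psi^{-2}dx$ is a second solution.

A real solution $\psi_*$ is \emph{principal} if it has no zeros near $x=-\infty$ and
$J(x)=\int_x^{\bar x}\mathcal E\psi_*^{-2}dy\to\infty$ as $x\to-\infty$. It is unique up
to a factor. Indeed, an independent solution is $\psi=\psi_*(c_1+c_2J)$ with $c_2\ne0$,
and $\int\mathcal E\psi^{-2}dx=\int(c_1+c_2J)^{-2}dJ$ converges. At fixed $\epsilon$ we
define
\begin{equation}
V[W]=\psi_*'(0)/\psi_*(0)\label{V}
\end{equation}
if $\psi_*$ exists and has no zero for $x\le0$, and $V[W]=-\infty$ otherwise. For any
solution with $\psi(0)>0$,
\begin{equation}
\psi>0\ \mbox{ for all }x\le0\quad\Longleftrightarrow\quad
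\frac{\psi'(0)}{\psi(0)}\le V[W].\label{lemma}
\end{equation}

To see this, let first $\psi>0$ for $x\le0$. If $\psi$ is principal, equality holds in
(\ref{lemma}). Otherwise $I=\int_{-\infty}^x\mathcal E\psi^{-2}dy$ converges. Then
$\psi I$ is a positive solution with a larger logarithmic derivative, and it is principal
because $\int_0I^{-2}dI=\infty$. Conversely, let the inequality hold and normalize
$\psi(0)=\psi_*(0)=1$. Then
$$\psi=\psi_*\Big[1+\big(V[W]-\psi'(0)\big)\int_x^0\mathcal E\psi_*^{-2}dy\Big]>0 .$$

\subsection{Positivity criterion for arbitrary EoS}

\result{2}{For any continuous $w_d$, a solution is past-regular if and only if it
satisfies the condition of Table~\ref{Treg}. The same table, applied after the map
(\ref{S2}), decides future regularity. In particular, if $\lambda_m\lambda_d<0$, exactly
one value of $u_0$ gives a regular solution.}

\begin{table}[h]
\begin{tabular}{|c|l|l|}\hline
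Case & Couplings & Past-regular solutions\\ \hline
(i) & $\lambda_m\ge0$, \ $\lambda_d\le0$ & all $u_0>0$\\ \hline
(ii) & $\lambda_m\ge0$, \ $\lambda_d>0$ & $\lambda_du_0\le V[W]$\\ \hline
(iii) & $\lambda_m<0$, \ $\lambda_d\le0$ & $|\lambda_m|/u_0\le V[-W]$\\ \hline
(iv) & $\lambda_m<0$, \ $\lambda_d>0$ & $\lambda_du_0=V[W]$\\ \hline
\end{tabular}
\caption{Necessary and sufficient conditions for positive densities in the whole past.
In case (iv) always $V[W]>0$.}
\label{Treg}
\end{table}

Suppose that $x_s<0$ is the zero of $\psi\varphi$ closest to the present. The two
functions cannot vanish together, since the solution is nontrivial. If $\varphi(x_s)=0$,
then $0\le\varphi'(x_s)=-\lambda_m\psi(x_s)$. The value $\lambda_m=0$ is excluded, because
it gives $\varphi=\varphi(0)\mathcal E>0$. So $\varphi$ can vanish first only if
$\lambda_m<0$. In the same way $\psi$ can vanish first only if $\lambda_d>0$. This proves
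case (i).

In case (ii) past regularity is therefore equivalent to $\psi>0$ for $x\le0$, and we apply
(\ref{lemma}) with $\psi'(0)/\psi(0)=\lambda_du_0$. Case (iii) is the image of case (ii)
under the map (\ref{S1}).

Case (iv) is related to Kneser's theorem on monotone solutions \cite{Hartman}. By case (i)
and the map (\ref{S2}), positive data stay positive towards the future. Take the solutions
with $\psi=\varphi>0$ at $x=-n$, normalized by $\psi(0)+\varphi(0)=1$. As $n\to\infty$, a
subsequence converges to a nontrivial solution that is nonnegative for all $x$. By
Eq.~(\ref{system}) any zero of $\psi$ or $\varphi$ would be simple, so this solution is
strictly positive.

For uniqueness, let $u_2>u_1$ be two past-regular solutions and $\delta=\ln(u_2/u_1)$.
Equation (\ref{ueq}) and the inequality of arithmetic and geometric means give
$$\delta'=-(u_2-u_1)\Big(\frac{|\lambda_m|}{u_1u_2}+\lambda_d\Big)
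\le-4\sqrt{|\epsilon|}\,\sinh\frac\delta2 .$$
Thus $(\ln\tanh\frac\delta4)'\le-2\sqrt{|\epsilon|}$, and
$\tanh[\delta(0)/4]\le a^{6\sqrt{|\epsilon|}}$ for every $a<1$. This contradicts
$\delta(0)>0$.

Let $u_*$ denote the unique past-regular solution. By (\ref{lemma}),
$\lambda_du_*(0)\le V[W]$. A solution with $u_0>u_*(0)$ has $u>u_*>0$ as long as $\psi>0$.
It is not past-regular, so its $\psi$ has a zero, and $\lambda_du_0>V[W]$. Letting $u_0$
decrease to $u_*(0)$ gives $\lambda_du_*(0)=V[W]$. The last assertion of Result 2 follows
because (\ref{S2}) exchanges the two sectors with $\epsilon<0$.

\subsection{Results for constant $w_d$}

Here $V[W]=\nu_+$ if $W^2\ge4\epsilon$, and $V[W]=-\infty$ otherwise. For positive
couplings Result 2 gives $\lambda_du_0\le\nu_+$ in the past and $\lambda_m/u_0\le\nu_+$ in
the future. Together they say that $\lambda_du_0^2-Wu_0+\lambda_m\le0$, or
$$(1+u_0)(\lambda_m+\lambda_du_0)\le-w_du_0 .$$
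This recovers the known regular region \cite{CMU,WAD}.

\subsection{Results for variable $w_d$}
\label{resvar}

We begin with two obstructions. Suppose that $w_d\to\bar w$ and $W\to\bar W$ as $a\to0$.
The function $v=\psi'/\psi$ obeys $v'=-(v^2-Wv+\epsilon)$. If $\bar W^2<4\epsilon$, then
$(\arctan v)'$ stays below a negative constant near $x=-\infty$. This is impossible on a
half-line, so every solution oscillates and $V[W]=-\infty$. If $\lambda_m,\lambda_d>0$ and
$\bar W<2\sqrt\epsilon$, the same argument applies to Eq.~(\ref{ueq}) with $u>0$. For
positive couplings past regularity therefore requires
\begin{equation}
\bar w\le-\big(\sqrt{\lambda_m}+\sqrt{\lambda_d}\big)^2 .\label{limit}
\end{equation}
For two negative couplings the map (\ref{S1}) shows that it requires $\bar w>0$. Hence the
variants with $\bar w=0$, namely Ansatz II and Ans\"atze I and III with $\beta>0$, have no
past-regular solution at all when $\epsilon>0$. This disposes of the Bessel case.

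\begin{table}[h]
\begin{tabular}{|l|l|l|}\hline
Family & Conditions & $F_*(\zeta)$\\ \hline
exponential & $s>0$, \ $\bar W^2\ge4\epsilon$ & ${}_1F_1(A;C;\zeta)$\\ \hline
step & $s>0$, $\zeta_0<1$, $\bar W^2\ge4\epsilon$ & ${}_2F_1(A,B;C;\zeta)$\\ \hline
pole & $x_p>0$, \ $\bar W^2>4\epsilon$ & $U(A,C,\zeta)$\\ \hline
exponential & $s<0$, \ $\zeta_0>0$ & $U(A,C,\zeta)$\\ \hline
exponential & $s<0$, \ $\zeta_0<0$ & $e^\zeta U(C-A,C,-\zeta)$\\ \hline
\end{tabular}
\caption{Principal solutions $\psi_*=e^{\nu_+x}F_*(\zeta)$. Here $U$ is Tricomi's solution
of Kummer's equation.}
\label{Tprin}
\end{table}

In all the remaining cases without a pole in the past, the principal solution is given in
Table~\ref{Tprin}. In the first two rows $F_*\to1$ as $x\to-\infty$, so
$\mathcal E\psi_*^{-2}$ behaves as $e^{-\Delta x}$. In the other rows we use
$U(A,C,t)\sim t^{-A}$ for $t\to+\infty$ \cite{DLMF}. Then $\mathcal E\psi_*^{-2}$ behaves
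as $e^{-\Delta x}$ times a power of $|x|$ in the third row, and as $e^{|\zeta|}$ times a
power of $|\zeta|$ in the last two. In every case its integral diverges. In the last two
rows $\nu_\pm$ may be complex, but $\psi_*$ is asymptotic to a constant multiple of $1$ or
of $e^{\zeta+(\bar W-s)x}$. After division by this constant its real part is principal.
Its imaginary part is a solution negligible compared with the principal one, and so
vanishes.

The threshold in Table~\ref{Treg} is thus
\begin{equation}
V[W]=\nu_++\zeta'\,\frac{d\ln F_*}{d\zeta}\bigg|_{x=0},\label{Vexplicit}
\end{equation}
unless $F_*$ vanishes at some $x\le0$, in which case $V[W]=-\infty$. The three families
are invariant under (\ref{S1}) and (\ref{S2}), so the same formula supplies $V[-W]$ and
the future thresholds.

For the CPL variant the outcome is especially simple.

\result{3}{Let $w_d=w_{d0}+w_1(1-a)$.

(a) Let $\lambda_m\ge0$, $\lambda_d>0$ and $\lambda_m\lambda_d\le1/9$. A solution is
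past-regular if and only if $\bar w=w_{d0}+w_1$ satisfies (\ref{limit}) and
\begin{equation}
\lambda_d\frac{\Omega_{d0}}{\Omega_{dm0}}\le
\nu_+\frac{{}_1F_1(3\nu_++1;1+3\Delta;3w_1)}{{}_1F_1(3\nu_+;1+3\Delta;3w_1)} .
\label{CPLbound}
\end{equation}

(b) Let $w_{d0}\le0$ and $w_1<0$. If $\lambda_m\ne0$, exactly one value of $u_0$ is regular
for $\epsilon<0$, and none for $\epsilon\ge0$. If $\lambda_m=0$, regularity is equivalent to
\begin{equation}
-\Big(\int_0^\infty\mathcal E\,dx\Big)^{-1}\le\lambda_du_0\le
\Big(\int_{-\infty}^0\mathcal E\,dx\Big)^{-1}.\label{onecoupling}
\end{equation}}

In part (a), condition (\ref{limit}) means $\bar W\ge2\sqrt\epsilon$. It is necessary for
$\lambda_m=0$ as well, because $\bar W<0$ then gives $\psi_*=1$ and $V[W]=0$. When it holds,
$A=3\nu_+\ge0$ and $C-A=1-3\nu_-\ge1-3\sqrt\epsilon\ge0$. The power series and the identity
${}_1F_1(A;C;\zeta)=e^\zeta{}_1F_1(C-A;C;-\zeta)$ show that $F_*>0$ for all real $\zeta$.
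Finally, $(\theta+A)\,{}_1F_1(A;C;\zeta)=A\,{}_1F_1(A+1;C;\zeta)$ turns
Eq.~(\ref{Vexplicit}) into the right side of (\ref{CPLbound}).

In part (b) the case $\epsilon<0$ is contained in Result 2. If $\lambda_m>0$ and
$\lambda_d\ge0$, then $W<0$ at late times, so $u'\le-\lambda_m$ and $u$ reaches zero. If
$\lambda_m<0$ and $\lambda_d\le0$, then $W>0$ in the past, so $u'\ge|\lambda_m|$ and $u$
vanishes in the past. For $\lambda_m=0$ we have $\varphi=\rho_{d0}\mathcal E$ and
$\psi=\rho_{dm0}(1+\lambda_du_0\int_0^x\mathcal E\,dy)$, which gives (\ref{onecoupling}).

Thus the open regular region of the constant EoS disappears for an arbitrarily small
$w_1<0$, if the CPL form is used at all times.

We can now examine the fourteen best fits tabulated in Ref.~\cite{PS}, where
$\Omega_{b0}=0.044$. Twelve have $\lambda_m>0>\lambda_d$. By case (i), their densities are
positive as far back as $w_d$ is continuous. The other two include the CMB data and, with
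the tabulated values, are singular at redshifts far below that of last scattering.

The first is Ansatz I with $\lambda_m=0.245$, $\lambda_d=0.120$, $w_{d0}=-1.092$,
$\beta=0.34$ and $f(0)=0.747$. Equation (\ref{feq}) gives $f'\le|w_d|/4-0.12$, so that
$f\ge0.747-0.803+0.12|x|$ in the past. Hence $\rho_{dm}$ vanishes at some $z<18$.

The second is Ansatz II with $\lambda_m=-0.035$, $\lambda_d=0.075$, $w_{d0}=-0.980$,
$\alpha=-0.032$ and $u_0=2.92$. For $-8\le x\le0$ we have $W>0.74$, and
$u'\ge0.035+0.52u$ while $0\le u\le u_0$. Hence $u$ reaches zero within $|x|<7.3$, and
$\rho_d$ vanishes at some $z<11$.

\subsection{Direction of the energy flow}

Most fits of Ref.~\cite{PS} show one transition from $Q>0$ to $Q<0$. This pattern does not
depend on the chosen variants. Put $\kappa=\lambda_m-\lambda_d$.

\result{4}{Let $w_d<0$ for all $a$.

(a) While both densities are positive, $Q$ changes sign at most once. The change occurs at
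$u=-\lambda_m/\lambda_d$ and goes from the sign of $\lambda_m$ to that of $\lambda_d$.

(b) Let the densities be positive and $g=g_1<0$ at $a=a_1$. If $\lambda_d<0$, then
$\rho_{dm}$ vanishes at some $a$ with
$$1<a/a_1\le(\lambda_d/g_1)^{1/(3\kappa)}.$$
If $\lambda_m<0$, then $\rho_d$ vanishes at some $a$ with
$$(\lambda_m/g_1)^{1/(3\kappa)}\le a/a_1<1.$$
For $\kappa=0$ the bounds are understood as limits. Consequently every regular solution has
$Q\ge0$ at all times.}

A sign change requires $\epsilon<0$ and $f=\lambda_m/\kappa$. At this value
Eq.~(\ref{feq}) gives $f'>0$, so the level can be crossed only upwards, and only once. This
proves (a). For (b), let $f_1=f(a_1)$. If $\lambda_d<0$, the linear function $g$ is
negative on $[f_1,1]$, and there $f'\ge|g|$. So $f$ reaches $1$ within an interval of $x$
of length at most
$$\int_{f_1}^1\frac{df}{|g|}=\frac1\kappa\ln\frac{\lambda_d}{g_1}.$$
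If $\lambda_m<0$, the same argument applies backwards on $[0,f_1]$. At least one coupling
is negative when $g_1<0$, which gives the last assertion.

Result 4 extends the conclusion of Ref.~\cite{WAD} from a constant EoS to every negative
$w_d(a)$. The sign assumption is needed. In Result 3(b) $w_d$ becomes positive in the
future, $\int_0^\infty\mathcal E\,dx$ converges, and a small negative $\lambda_d$ with
$\lambda_m=0$ gives a regular solution with $Q<0$.

It also follows that a past-regular solution can reverse the flow only from $Q>0$ to $Q<0$,
after which it exhausts its CDM. The opposite order appears, at low significance, in the
reconstruction of Ref.~\cite{GDM}. It cannot arise from the interaction (\ref{Q}) with
negative $w_d$ and positive past densities.

\section{Interacting and non-interacting models: An exact comparison}
\label{comparison}

The expansion history depends only on $\rho_T$, and not on its division into components
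\cite{Kunz}. An observer who assumes no interaction writes
$\rho_T=\rho_{c0}a^{-3}+\rho_X$ and infers the apparent EoS $w_X=w_d\rho_d/\rho_X$. It can
lie below $-1$ even when $w_d\ge-1$ \cite{DCK}. We now determine how far this can go for the
interaction (\ref{Q}). Define
$$X=a^3\rho_X,\qquad L=\rho_{c0}-a^3\rho_{dm},\qquad D=a^3\rho_d,$$
so that $D=X+L$. For $w_d<0$, Eqs.~(\ref{cons1})--(\ref{Q}) give
\begin{equation}
X'=|w_d|D=-w_XX,\qquad L'=hD,\label{XL}
\end{equation}
where $h=-Q/(3H\rho_d)=-\lambda_d-\lambda_m/u$.

\subsection{Arbitrary apparent EoS}

Following Ref.~\cite{SA}, we let the observer measure the CDM density at an early epoch
$a_*$, such as last scattering. Then $L=0$ and $X=D>0$ at $a_*$, and $X$ increases
afterwards. The subscript $1$ refers to an epoch $a_1\in(a_*,1]$.

\result{5}{Consider a past-regular solution with $w_d<0$ for $a\le1$, and with
$-1\le w_d\le-\omega<0$ for $a_*\le a\le a_1$. Suppose that $w_X(a_1)=-1-\eta$ with
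$\eta>0$. Then
\begin{gather}
\lambda_m\ge0,\qquad \lambda_d<-\omega\eta,\label{coupling}\\
\eta X_1e^{-\omega\eta x_1}+\omega\eta\int_{x_1}^0Xe^{-\omega\eta x}dx<\rho_{c0}.
\label{budget1}
\end{gather}
If $w_d\ge-1$ also for $a_1\le a\le1$, then
\begin{equation}
\eta\,[\,\omega\rho_{X0}+(1-\omega)X_1]<\rho_{c0},\label{budget2}
\end{equation}
and in particular $w_X(a_1)>-1-\rho_{c0}/(\omega\rho_{X0})$. In both (\ref{budget1}) and
(\ref{budget2}) the ratio of the two sides can be arbitrarily close to $1$ as $a_*\to0$.}

At $a_1$, Eq.~(\ref{XL}) gives $(1+\eta)X_1=|w_d|D_1\le X_1+L_1$, that is,
\begin{equation}
L_1\ge\eta X_1>0.\label{loss}
\end{equation}
This is the minimal loss of CDM found in Ref.~\cite{SA}. The new point is that the
interaction (\ref{Q}) cannot stop the loss once it has begun.

By (\ref{loss}), $h>0$ and $Q<0$ at some epoch before $a_1$. If $\lambda_m$ were negative,
the backward argument of Result 4(b) would contradict past regularity. So $\lambda_m\ge0$,
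and $h$ is a nondecreasing function of $f$. Wherever $h>0$, Eq.~(\ref{feq}) gives $f'>0$.
Once $h$ is positive, it therefore never decreases. It follows that $h_1>0$, that
$h\le h_1$ before $a_1$, and that $h\ge h_1$ afterwards.

Between $a_*$ and $a_1$ we have $dL/dX=h/|w_d|\le h_1/\omega$, so $L_1<h_1X_1/\omega$.
Together with (\ref{loss}) this gives $h_1>\omega\eta$. Since $\lambda_d\le-h_1$, we obtain
(\ref{coupling}).

After $a_1$ we have $L'\ge\omega\eta(X+L)$, or
$(Le^{-\omega\eta x})'\ge\omega\eta Xe^{-\omega\eta x}$. Integrating from $x_1$ to $0$ and
using (\ref{loss}), we find that the left side of (\ref{budget1}) is at most the present
value $L_0=\rho_{c0}-\rho_{dm0}<\rho_{c0}$. If $|w_d|\le1$ after $a_1$, then also
$dL/dX\ge\omega\eta$. Hence $L_0\ge\eta X_1+\omega\eta(\rho_{X0}-X_1)$, which gives
(\ref{budget2}).

To prove sharpness, take $\lambda_m=0$ and $\lambda_d=-\omega\eta$, so that
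$h=\omega\eta$. Let $w_d=-\omega$ until shortly before $a_1$, and $w_d=-1$ from $a_1$
onwards. As $a_*\to0$ and the transition narrows, $L_1/X_1\to\eta$ and
$w_X(a_1)\to-1-\eta$. The left sides of (\ref{budget1}) and (\ref{budget2}) then both tend
to $L_0$. The functions $X$ and $L$ do not depend on $\rho_{dm0}$, and by case (i) the
solution is past-regular for any $\rho_{dm0}>0$. So $L_0/\rho_{c0}$ can be taken
arbitrarily close to $1$.

\subsection{CPL parametrization}

If the apparent EoS has the CPL form $w_X=w_0+w_a(1-a)$ in the whole past, the question has
a complete answer. In this case
\begin{equation}
\rho_T=\rho_{c0}a^{-3}+\rho_{X0}\,a^{3\bar\eta}e^{3w_a(a-1)},\label{CPLhist}
\end{equation}
where $\bar\eta=-1-w_0-w_a$ and $\rho_{c0},\rho_{X0}>0$. Define
$$\Phi(t)=3\int_0^1a^2e^{t(1-a)}da=\frac{6}{t^3}\Big(e^t-1-t-\frac{t^2}{2}\Big).$$

\result{6}{Let $w_0<0$, $w_a\le0$ and $\bar\eta>0$. There exist couplings, a number
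$\omega>0$ and a continuous EoS with $-1\le w_d\le-\omega$ for which a past-regular
solution has the density (\ref{CPLhist}) for all $a\le1$, if and only if
\begin{equation}
\bar\eta\,\Phi(-3w_a)<\rho_{c0}/\rho_{X0}.\label{criterion}
\end{equation}
Every such solution has $\lambda_m=0$ and $\lambda_d\le-\bar\eta$.}

We use two properties of the history (\ref{CPLhist}). First,
\begin{equation}
\int_{-\infty}^0Xe^{-\bar\eta x}dx=\rho_{X0}\,\Phi(-3w_a).\label{intX}
\end{equation}
Second, $X'=e^{(1+\bar\eta)x}P(x)$, where $P=\rho_{X0}|w_X|e^{3w_a(a-1)}$ is nonincreasing
and lies between two positive constants for $x\le0$.

Suppose that a solution exists. By Eq.~(\ref{XL}), $D\le X'/\omega$, so
$D=O(e^{(1+\bar\eta)x})$ and $L=D-X\to0$ as $x\to-\infty$. Then
$L'=-\lambda_m(\rho_{c0}-L)-\lambda_dD$ tends to $-\lambda_m\rho_{c0}$. Since $L$ has a
finite limit, $\lambda_m=0$. Now $D'/D=|w_d|-\lambda_d\le1-\lambda_d$, so
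$D\ge\rho_{d0}e^{(1-\lambda_d)x}$ for $x\le0$. Comparison with the upper bound on $D$ gives
$\lambda_d\le-\bar\eta$. Hence $L'\ge\bar\eta(X+L)>0$ and $L>0$. Integrating
$(Le^{-\bar\eta x})'\ge\bar\eta Xe^{-\bar\eta x}$ and using (\ref{intX}), we find
$\bar\eta\rho_{X0}\Phi\le L_0<\rho_{c0}$.

Conversely, let (\ref{criterion}) hold. Take $\lambda_m=0$, $\lambda_d=-\bar\eta$ and
\begin{gather*}
D=e^{\bar\eta x}\int_{-\infty}^xe^yP(y)\,dy,\qquad w_d=-X'/D,\\
a^3\rho_{dm}=\rho_{c0}+X-D .
\end{gather*}
Then $D'=X'+\bar\eta D$, so Eqs.~(\ref{XL}) hold. Since $P$ is nonincreasing,
$1\le D/X'\le P(-\infty)/P(0)$, and $w_d$ has the required range. The function
$a^3\rho_{dm}$ decreases, because its derivative is $-\bar\eta D$. Integration by parts and
Eq.~(\ref{intX}) give its present value $\rho_{c0}-\bar\eta\rho_{X0}\Phi>0$. So the
solution is past-regular, which completes the derivation.

\begin{table}[h]
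\begin{tabular}{|l|c|c|c|c|c|}\hline
DESI+CMB+ & $w_0$ & $w_a$ & $\Omega_{m0}$ & $\bar\eta\Phi$ &
 $\frac{\Omega_{m0}}{1-\Omega_{m0}}$\\ \hline
Pantheon+ & $-0.845$ & $-0.570$ & 0.311 & 0.68 & 0.45\\ \hline
DESY5 & $-0.758$ & $-0.820$ & 0.319 & 1.22 & 0.47\\ \hline
Union3 & $-0.674$ & $-1.057$ & 0.327 & 2.01 & 0.49\\ \hline
\end{tabular}
\caption{The criterion (\ref{criterion}) for the DESI DR2 posterior means listed in
Ref.~\cite{SA}. The last column is an upper bound on $\rho_{c0}/\rho_{X0}$.}
\label{TDESI}
\end{table}

Table~\ref{TDESI} shows that all three central DESI histories violate (\ref{criterion}). No
couplings and no EoS in the stated class reproduce them with positive densities. This
statement uses the CPL form down to $a=0$, and it is not a statistical exclusion. Result 5
needs no such extrapolation. For example, the values of $w_X$ in the same three histories at
$z=2.33$, the highest DESI BAO redshift, require $\lambda_d/\omega<-0.24$, $-0.33$ and
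$-0.41$, respectively. The assumption $\omega>0$ excludes a DE that behaves as dust at early
times. Other coupled models, in which DE redshifts as matter at early times, can reproduce
the CPL background \cite{LNR}.

\section{Summary}
\label{summary}

We have studied the interaction $Q=3H(\lambda_m\rho_{dm}+\lambda_d\rho_d)$ with two
independent couplings and a variable EoS. Written for the rescaled CDM density, the dynamics
reduces to Eq.~(\ref{master}). This gives closed solutions for the five dynamical variants
of Ref.~\cite{PS}, for their three-parameter parent ansatz, and for a four-parameter
transition EoS.

For every continuous EoS, Table~\ref{Treg} gives the exact domain of positive densities,
and Eq.~(\ref{Vexplicit}) gives its boundary for these variants. These conditions can be
imposed directly as priors. Two of the best fits of Ref.~\cite{PS} fail them at $z<18$. For
every negative EoS the flow reverses at most once, and a flow from CDM to DE is incompatible
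with densities that are positive at all times.

For non-phantom DE with $w_d\le-\omega$, an apparent value $w_X=-1-\eta$ requires
$\lambda_d<-\omega\eta$, and the available CDM then limits $\eta$ through the sharp
inequalities (\ref{budget1}) and (\ref{budget2}). For a CPL history the exact condition is
(\ref{criterion}). A likelihood analysis with these restrictions, and the stability of
perturbations inside the regular domain, are not addressed here.

\end{document}
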